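\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The largest community in a scale-free network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the clique number $\omega(G_t)$ of the preferential attachment random graph with \emph{edge-steps}, in which each step brings a new vertex with probability $p\in(0,1)$ and otherwise joins two old vertices. We show that $\omega(G_t)$ is almost surely asymptotic to an explicit constant times $t^{\frac{1-p}{2-p}}(\log t)^{-\frac1{2-p}}$, and we compute the next two terms of the expansion. We also find the asymptotic variance of $\omega(G_t)$ and prove a central limit theorem. The clique number was previously known up to a power of $\log t$, and our results answer a question of De Ambroggio and De Ambroggio.
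\end{abstract}

\maketitle

\section{Introduction}
Preferential attachment was proposed by Barab\'asi and Albert \cite{BA} to explain the power-law degree distributions of real networks. In their model a vertex brings a fixed number of edges when it is born, and no other edges are ever created. Complete subgraphs, also called cliques or \emph{communities}, therefore have bounded order.

Static scale-free graphs whose degrees have infinite variance behave very differently. Bianconi and Marsili \cite{BM} found that they contain large cliques. Janson, {\L}uczak and Norros \cite{JLN} obtained the first-order asymptotics, in probability, of the clique number in a model with i.i.d.\ vertex weights and conditionally independent edges.

Large cliques also appear under preferential attachment once old vertices may connect to each other, as in the models of \cite{CL,CF}. We study the simplest such process, the GLP (\emph{generalized linear preference}) model $G_t$ with parameter $p$, which is defined below. Write $\omega(G)$ for the order of the largest complete subgraph of $G$, and let $\alpha=\frac{1-p}{2-p}$. Alves, Ribeiro and Sanchis \cite{ARS17} proved that $\omega(G_{2t})\ge t^{(1-\e)\alpha}$ with high probability, for each $\e>0$. In \cite{ARS21} they obtained an upper bound of the form $t^\alpha(\log t)^C$ by counting triangles, and in \cite{ARS24} they treated time-dependent $p$. The best lower bound so far is due to De Ambroggio and De Ambroggio \cite{DD}. It has order $t^\alpha(\log t)^{-1/(2-p)}/f(t)$, for any function $f\to\infty$. They asked whether there is a constant $b$ such that the clique number has order exactly $t^\alpha(\log t)^b$.

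We now define the process. Fix $p\in(0,1)$ and let $G_1$ consist of one vertex with a loop. Let $(Z_s)_{s\ge2}$ be independent Bernoulli variables of mean $p$. The multigraph $G_s$ is obtained from $G_{s-1}$ by one of two operations.
\begin{itemize}
\item \emph{Vertex-step}, if $Z_s=1$. A new vertex is joined to a vertex of $G_{s-1}$ sampled proportionally to degree.
\item \emph{Edge-step}, if $Z_s=0$. Two vertices of $G_{s-1}$ are sampled independently, proportionally to degree, and joined by an edge. This edge may be a loop or parallel to an existing one.
\end{itemize}
Thus $G_t$ has $t$ edges. We name each vertex by its birth time. The constants in our results are
\[
c_p=1-\frac p2,\qquad \tau=\frac1{c_p}\in(1,2),\qquad \alpha=\frac{1-p}{2-p},\qquad \kappa=p\,\Gamma(1+\tau)\,2^{-\tau/2},
\]
and Euler's constant $\gamma=0.5772\ldots$

\begin{theorem}[The order of the largest community]\label{t:order}
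For every $p\in(0,1)$, almost surely,
\[
\lim_{t\to\infty}\frac{\omega(G_t)}{t^{\frac{1-p}{2-p}}(\log t)^{-\frac1{2-p}}}
=p\,\Gamma\Big(\frac{4-p}{2-p}\Big)\Big(\frac{2-p}{2(1-p)}\Big)^{\frac1{2-p}}.
\]
More precisely, almost surely,
\begin{equation}\label{e:main}
\omega(G_t)=\kappa t^\alpha\Big(\alpha\log t-\frac{3-p}{2-p}\log(\alpha\log t)+\log(\tau\kappa)+2\gamma-1+o(1)\Big)^{-\frac1{2-p}}.
\end{equation}
The same expansion holds for $\E\,\omega(G_t)$.
\end{theorem}

In particular, the question of \cite{DD} has a positive answer, with $b=-1/(2-p)$. To describe the fluctuations, let $Y$ be zero with probability $1-p$ and a standard exponential variable otherwise. Put
\begin{equation}\label{e:sigma}
\begin{split}
g(u)&=\frac p{2u}\int_0^u v^{c_p}e^{-v^{c_p}}\,dv,\\
\sigma_p^2&=\frac1{p\,\Gamma(1+\tau)}\int_0^\infty\Var\big(\one\{Y>u^{c_p}\}-g(u)Y\big)\,du.
\end{split}
\end{equation}
The last integrand is positive and $O(\min\{1,u^{-2}\})$, so $0<\sigma_p^2<\infty$.

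\begin{theorem}[The fluctuations of the largest community]\label{t:clt}
For every $p\in(0,1)$ we have $\Var\omega(G_t)\sim\sigma_p^2\,\E\,\omega(G_t)$, and
\[
\frac{\omega(G_t)-\E\,\omega(G_t)}{\sigma_p\sqrt{\E\,\omega(G_t)}}
\]
converges in distribution to a standard normal variable.
\end{theorem}

\textbf{Remark.} The error term in \eqref{e:main} is much larger than the standard deviation. So the expansion cannot replace the mean in Theorem \ref{t:clt}, and we do not give an explicit centering at that precision. The excluded values of $p$ are trivial: $G_t$ has one vertex if $p=0$, and is a tree with a loop if $p=1$.

\medskip
\textbf{Main ideas and organization.} The lower bounds of \cite{ARS17,DD} come from finding vertices of high degree at time $t$ and connecting them before time $2t$. For sharp results we need the joint law of all the edges. In Section \ref{s:weights} we alter the process at a few vertices so that it has an exact P\'olya urn representation, of the kind found by Berger, Borgs, Chayes and Saberi \cite{BBCS} and by Bloem-Reddy and Orbanz \cite{BO}. This gives each vertex a random weight. A Poisson embedding then traps $\omega(G_t)$, up to a small error, between the clique numbers of two graphs whose edges are independent given the weights.

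In Section \ref{s:count} we count the vertices above a given weight. The weights are dependent, and their dependence produces the function $g$ in \eqref{e:sigma}.

In Section \ref{s:given} the weights are fixed. As in \cite{JLN}, a largest clique consists, to first order, of the vertices above a critical weight. To go further we examine a narrow window around that weight. There the \emph{missing} edges form a sparse random graph, whose independence number can be computed by the local method of Karp and Sipser \cite{KS} and of Gamarnik, Nowicki and Swirszcz \cite{GNS}. This is the source of Euler's constant. We also show that one extra vertex raises the expected clique number by almost one if its weight is above the critical value, and by almost zero if it is below. The clique number therefore inherits the Gaussian fluctuations of the number of heavy vertices. Both theorems are deduced in Section \ref{s:final}.

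\section{Weights for the vertices}\label{s:weights}

The aim of this section is Proposition \ref{p:compare}, which compares $G_t$ with graphs that have conditionally independent edges. We first fix the scales of the problem.

\begin{definition}
Let $L=L(t)>0$ solve $e^LL^{1+\tau/2}=\tau\kappa t^\alpha$, and set
\[
M=e^L,\qquad N=\kappa t^\alpha L^{-\tau/2}=\frac{ML}\tau,\qquad
n=\Big(\frac{t^{1-p}}{2L}\Big)^{\tau/2}=\frac N{p\,\Gamma(1+\tau)}.
\]
We also write $\ell=\log t$, $s_0=\lceil\ell^4\rceil$ and $z_s=(s/n)^{c_p}$.
\end{definition}

Note that $L\sim\alpha\ell$. Throughout, $t$ is large, and constants denoted by $c$ or $C$ depend only on $p$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(t^{-k})$ for every $k$. Our bounds of this kind are uniform in the auxiliary indices, so we may intersect polynomially many such events.

We use two standard inequalities. If $\xi_r$ are i.i.d., centered and have exponential tails, Bernstein's inequality \cite{BLM} gives
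\begin{equation}\label{e:bern}
\P\Big(\Big|\sum_ra_r\xi_r\Big|>x\Big)\le2\exp\Big(-c\min\Big\{\frac{x^2}{\sum_r a_r^2},\frac x{\max_r|a_r|}\Big\}\Big),
\end{equation}
with $c$ depending on the law of $\xi_r$. Freedman's inequality \cite{F} concerns a martingale whose increments are bounded by $2$ and whose conditional variances sum to at most $v$. It deviates from its initial value by more than $x$ with probability at most $2\exp(-x^2/(2v+2x))$. We also need the following first moment bound; compare \cite[Section 3]{JLN}.

\begin{lemma}\label{l:first}
Let $H$ have at most $m$ vertices and independent edges, each pair being non-adjacent with probability at least $q\in(0,1]$. Put $k_0=5q^{-1}\log(e+mq)$. Then $\P(\omega(H)\ge k)\le e^{-k}$ for all integers $k\ge k_0$, and $\E\,\omega(H)\le k_0+1$.
\end{lemma}

\begin{proof}
For $k\ge k_0$ we have $m/k\le mq$ and $q(k-1)/2\ge2\log(e+mq)$. The expected number of cliques of order $k$ is therefore at most
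\[
\Big(\frac{em}ke^{-q(k-1)/2}\Big)^k\le\Big(\frac{emq}{(e+mq)^2}\Big)^k\le4^{-k}.
\]
Summing the tail probabilities bounds the mean.
\end{proof}

Give the edge created at step $s$ the half-edges $2s-1$ and $2s$. Half-edges $1$ and $2$ belong to vertex $1$, and half-edge $2s$ belongs to vertex $s$ if $Z_s=1$. Call all other half-edges \emph{free}. The process $(G_t)$ is obtained by letting each free half-edge of step $s$ point to an independent uniform element of $\{1,\dots,2s-2\}$ and adopt its owner.

Define $(\tilde G_t)$ with the same pointers, except that at each edge-step $s$, independently with probability $1/(2s-1)$, half-edge $2s$ is \emph{redirected} to point to $2s-1$. In this process every free half-edge $m+1$ points to a uniform element of $\{1,\dots,m\}$.

\begin{lemma}\label{l:seq}
W.o.p., $|\omega(G_t)-\omega(\tilde G_t)|\le\ell^2$.
\end{lemma}

\begin{proof}
Let $D$ be the number of redirected half-edges up to step $t$, and let $B$ be the set of their owners in $G_t$. Take a half-edge whose owner in $G_t$ is not in $B$, and follow the pointers of $G_t$ from it to a non-free half-edge. This path meets no redirected half-edge, so the owner is the same in $\tilde G_t$. Hence every edge of $G_t-B$ is an edge of $\tilde G_t$, and $\omega(G_t)\le\omega(\tilde G_t)+D$. The same argument applies with the two graphs exchanged. Finally, $\E e^D\le\exp\big((e-1)\sum_{s\le t}(2s-1)^{-1}\big)\le t^C$, so $D\le\ell^2$ w.o.p.
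\end{proof}

Let $(E_s)_{s\ge2}$ be independent standard exponential variables, independent of $(Z_s)$. The variables $Y_s=Z_sE_s$ are i.i.d.\ copies of $Y$, and almost surely they determine $(Z_s)$. Put $S_1=W_1=1$ and
\[
S_s=\exp\Big(\sum_{r=2}^s\frac{Y_r}{2r-1}\Big),\qquad W_s=S_s-S_{s-1}\qquad(s\ge2).
\]
Then $W_s>0$ exactly when $s$ is a vertex. The next lemma is a case of the stick-breaking representation in \cite{BO}. We include its short proof.

\begin{lemma}\label{l:urn}
Given $(Y_r)$, assign the free half-edges independently, those of step $s$ going to $v<s$ with probability $W_v/S_{s-1}$. The resulting process has the law of $(\tilde G_t)$.
\end{lemma}

\begin{proof}
Condition on $(Z_s)$; products below run over vertices. For vertices $v\ge2$, the variables $\psi_v=W_v/S_v=1-e^{-E_v/(2v-1)}$ are independent with laws $\mathrm{Beta}(1,2v-1)$. With $\psi_1=1$ we have $W_v/S_{s-1}=\psi_v\prod_{v<u<s}(1-\psi_u)$.

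Consider an assignment of the first $m$ half-edges in which $v$ owns $d_v$ of them and the vertices older than $v$ own $d_{<v}$. Given the $\psi_v$, its probability is
\[
\prod_{2\le v\le m/2}\psi_v^{d_v-1}(1-\psi_v)^{d_{<v}-(2v-1)}.
\]
So, given the assignment, these $\psi_v$ are independent with laws $\mathrm{Beta}(d_v,d_{<v})$. If half-edge $m+1$ is free, it goes to $v$ with conditional probability
\[
\frac{d_v}{d_v+d_{<v}}\prod_{v<u\le m/2}\frac{d_{<u}}{d_u+d_{<u}}=\frac{d_v}m.
\]
This is the rule that defines $(\tilde G_t)$.
\end{proof}

The series
\[
R_s=\sum_{r>s}\frac{Y_r-p}{2r-1}
\]
converges almost surely and in $L^4$, and $\|R_s\|_4\le Cs^{-1/2}$. By \eqref{e:bern}, the event
\[
\cA=\big\{Y_s\le\ell^2\text{ and }|R_s|\le\ell s^{-1/2}\text{ for all }s_0\le s\le t\big\}
\]
holds w.o.p. Since $\log S_s=\sum_{r=2}^s\frac p{2r-1}+R_1-R_s$, there is a random variable $\zeta>0$ such that $S_s=\zeta s^{p/2}\exp(-R_s+O(1/s))$. We define the \emph{weight} of $s$ at time $t$ by
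\[
y_s=2n^{c_p}W_s/\zeta.
\]
From $W_s=S_s(1-e^{-Y_s/(2s-1)})$ we obtain, with deterministic implied constants,
\begin{align}
y_s&=\frac{Y_s}{z_s}\exp\Big(-R_s+O\Big(\frac{1+Y_s}s\Big)\Big)&&\text{for }s\ge2,\label{e:y}\\
\sum_{v<s}y_v&=2n^{c_p}s^{p/2}\big(1+O(\ell s^{-1/2})\big)&&\text{on $\cA$, for }s_0<s\le t.\label{e:sumy}
\end{align}

\begin{definition}
A \emph{profile} is a finite family $\w=(w_v)$ of positive numbers. The random graph $H(\w)$ has one vertex for each entry and independent edges, with
\[
\P(u\text{ and }v\text{ are not adjacent})=M^{-w_uw_v}.
\]
\end{definition}

Let $\eta=\ell^2t^{-(1-p)/2}$. Since $\alpha<1-p$, we have $\eta N=o(\sqrt N)$. Put
\[
V=\{s_0<s\le t:y_s>1/2\},\qquad \w^\pm=\big((1\pm\eta)y_v\big)_{v\in V}.
\]

\begin{proposition}[Comparison with independent edges]\label{p:compare}
For each $t$ there is a coupling of $G_t$, $(Y_r)$ and two graphs $H^\pm$ such that, given $(Y_r)$, the graph $H^\pm$ has the law of $H(\w^\pm)$, and w.o.p.
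\[
\omega(H^-)-n^{1/3}\le\omega(G_t)\le\omega(H^+)+n^{1/3}.
\]
\end{proposition}

\begin{proof}
Given $(Y_r)$, take independent Poisson processes $\Pi_{uv}$ on $\R$ of rates $Ly_uy_v/2$, one for each ordered pair of vertices $u,v\le t$, with $u=v$ allowed. Sample the steps up to $s_0$ separately, as in Lemma \ref{l:urn}. Put $T_{s_0}=0$, and perform step $s\in(s_0,t]$ as follows.
\begin{itemize}
\item If $Z_s=0$, let $T_s$ be the first point after $T_{s-1}$ in $\bigcup_{u,v<s}\Pi_{uv}$. Add the edge $\{u,v\}$ for which this point lies in $\Pi_{uv}$.
\item If $Z_s=1$, put $T_s=T_{s-1}$ and take the last negative point of $\bigcup_{u<s}\Pi_{us}$. Join $s$ to the vertex $u$ for which this point lies in $\Pi_{us}$.
\end{itemize}
By the strong Markov property and Lemma \ref{l:urn}, this constructs $\tilde G_t$. We couple it with $G_t$ as in Lemma \ref{l:seq}. Moreover, $T_s-T_{s-1}=(1-Z_s)E'_s/\lambda_s$, where the $E'_s$ are i.i.d.\ standard exponential variables independent of $(Y_r)$ and, on $\cA$,
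\[
\lambda_s=\frac L2\Big(\sum_{v<s}y_v\Big)^2=t^{1-p}s^p\big(1+O(\ell s^{-1/2})\big).
\]

We claim that three estimates hold w.o.p. In proving them we may assume that $\cA$ holds and that $E_s'\le\ell^2$ for all $s\le t$. First, the variables $(1-Z_s)E'_s$ are i.i.d.\ with mean $1-p$, so \eqref{e:bern} yields
\begin{align*}
T_t&=t^{p-1}\sum_{s_0<s\le t}(1-Z_s)E'_ss^{-p}+O\Big(\ell^3t^{p-1}\sum_{s\le t}s^{-p-1/2}\Big)\\
&=1+O\big(\ell^4(t^{-1/2}+t^{p-1})\big)=1+o(\eta).
\end{align*}
Second, by \eqref{e:y} every $v\in V$ has $z_v\le4\ell^2$, and hence $v\le s_1:=\lceil n\ell^4\rceil$. Since $(1-\alpha)(1-p)=\alpha>(1-p)/2$,
\[
T_{s_1}=O\big(\ell^2(s_1/t)^{1-p}\big)=O(\ell^6t^{-\alpha})=o(\eta).
\]
Third, for $s\in V$ the process $\bigcup_{u<s}\Pi_{us}$ has rate at least $Ln^{c_p}/4\ge t^{(1-p)/2}$, by \eqref{e:sumy}. So w.o.p.\ the vertex-steps of all $s\in V$ use points of $[-\eta,0)$.

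Join distinct $u,v\in V$ in $H^\pm$ if $\Pi_{uv}\cup\Pi_{vu}$ meets $I^\pm$, where
\[
I^-=[\eta,\,1-\eta+\eta^2],\qquad I^+=[-\eta,\,1+\eta+\eta^2].
\]
The interval $I^\pm$ has length $(1\pm\eta)^2$, so $H^\pm$ has the required law. Every point of $\Pi_{uv}$ in $(T_{s_1},T_t]$ with $u,v\le s_1$ is used by an edge-step. The three estimates thus give $H^-\subseteq\tilde G_t[V]\subseteq H^+$ w.o.p., ignoring loops and multiplicities.

It remains to consider the vertices $v>s_0$ with $y_v\le1/2$. Join two of them in a graph $H'$ if $\Pi_{uv}\cup\Pi_{vu}$ meets $[0,1+\eta]$. Each pair is non-adjacent with conditional probability at least $M^{-(1+\eta)/4}\ge M^{-1/4}/2$. By Lemma \ref{l:first}, $\omega(H')\le M^{1/4}\ell^2$ w.o.p. On these vertices, $\tilde G_t$ is w.o.p.\ contained in the union of $H'$ and the forest of vertex-step edges. A forest is bipartite, so the clique number of this union is at most $2\omega(H')$. Hence w.o.p.
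\[
\omega(H^-)\le\omega(\tilde G_t)\le\omega(H^+)+2M^{1/4}\ell^2+s_0,
\]
and Lemma \ref{l:seq} completes the proof.
\end{proof}

\section{The number of heavy vertices}\label{s:count}

In this section $y\ge1/2$, and sums over $s$ range over $s_0<s\le t$. We study
\[
\cN(y)=\sum_s\one\{y_s>y\}\qquad\text{and}\qquad\cD(y)=\cN(y)-Ny^{-\tau}.
\]
The first step is to linearize the effect of the factor $e^{-R_s}$ in \eqref{e:y}. With $h(z)=ze^{-z}$, let
\[
\cU(y)=\sum_s\big(\one\{Y_s>yz_s\}-pe^{-yz_s}\big),\qquad\cR(y)=p\sum_sh(yz_s)R_s.
\]
Since $h(yz)+z|h'(yz)|\le Ce^{-z/4}$, we have
\begin{equation}\label{e:R}
\sup_y\big(|\cR(y)|+|\cR'(y)|\big)\le C\sum_se^{-z_s/4}|R_s|.
\end{equation}
As $\sum_se^{-z_s/4}s^{-1/2}=O(\sqrt n)$, the right side is $O(\sqrt n)$ in $L^4$, and $O(\ell\sqrt n)$ on $\cA$.

\begin{lemma}\label{l:linear}
The variable $\sup_y|\cD(y)-\cU(y)+\cR(y)|$ is $O(n^{1/3})$, both w.o.p.\ and in $L^2$. Moreover, $\sup_y|\cU(y)|=O(\ell\sqrt n)$ w.o.p.
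\end{lemma}

\begin{proof}
Let $\cN_0(y)=\sum_s\one\{Y_s>yz_s\}$. Comparison with an integral gives $\E\cN_0(y)=Ny^{-\tau}+O(s_0)$, uniformly in $y$. For the first claim it is therefore enough to bound $\cN-\cN_0+\cR$.

Fix $y$, and put
\begin{align*}
\rho_s^\pm&=R_s\one\{|R_s|\le\ell s^{-1/2}\}\pm\ell^3/s,\\
\xi_s^\pm&=\one\{Y_s>yz_se^{\rho_s^\pm}\}-\one\{Y_s>yz_s\}.
\end{align*}
Then $|\rho_s^\pm|\le2\ell s^{-1/2}$. On $\cA$, \eqref{e:y} gives
\[
\sum_s\xi_s^+\le\cN(y)-\cN_0(y)\le\sum_s\xi_s^-.
\]
The key point is that $\rho_s^\pm$ depends only on $(Y_r)_{r>s}$. The second derivative of $\rho\mapsto\exp(-ze^\rho)$ is bounded uniformly in $z\ge0$, so
\[
m_s^\pm:=\E\big[\xi_s^\pm\mid(Y_r)_{r>s}\big]=-p\,h(yz_s)\rho_s^\pm+O(\ell^2/s).
\]
In particular $\sum_sm_s^\pm=-\cR(y)+O(\ell^4)$ on $\cA$. Given $(Y_r)_{r>s}$, the variable $\xi_s^\pm$ takes values either in $\{0,1\}$ or in $\{0,-1\}$. Its conditional variance is thus at most $|m_s^\pm|$, and $\sum_s|m_s^\pm|=O(\ell\sqrt n)$ deterministically. Freedman's inequality, with $s$ running downwards, gives $|\sum_s(\xi_s^\pm-m_s^\pm)|\le n^{1/3}$ w.o.p. Hence $\cN(y)-\cN_0(y)+\cR(y)=O(n^{1/3})$ w.o.p. The same inequality gives $|\cU(y)|\le\ell\sqrt n$ w.o.p.

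Apply these bounds on a grid of mesh $1/t$ covering $[1/2,t]$. Between consecutive grid points, the decrease of $\cN_0$ is a sum of independent indicators with total mean $O(n/t)$, so it is at most $\ell^2$ w.o.p. The oscillation of $\cR$ there is $o(1)$ on $\cA$, by \eqref{e:R}. Since $\cN$ and $\cN_0$ are monotone, both bounds extend to all of $[1/2,t]$. For $y\ge t$ we have $yz_s\ge\sqrt t$, so on $\cA$ the counts $\cN(y)$ and $\cN_0(y)$ vanish, while $\cU(y)$ and $\cR(y)$ are $o(1)$.

Finally, $\sup_y|\cD-\cU+\cR|$ is $O(t)$ in $L^4$. By the Cauchy--Schwarz inequality, the exceptional event contributes $o(1)$ to its $L^2$ norm.
\end{proof}

\begin{proposition}[Fluctuations of the number of heavy vertices]\label{p:count}\leavevmode
\begin{enumerate}
\item[(a)] W.o.p., $\sup_y|\cD(y)|\le N^{3/5}$.
\item[(b)] We have $\|\sup_y|\cD(y)|\|_2=O(\sqrt N)$ and, for $0<\e\le1/2$,
\[
\Big\|\sup_{|y-1|\le\e}|\cD(y)-\cD(1)|\Big\|_2\le C\sqrt{\e N}+o(\sqrt N).
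\]
\item[(c)] The variable $\cD(1)/\sqrt N$ converges to a centered normal variable of variance $\sigma_p^2$, in distribution and with its first two moments.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{l:linear} and \eqref{e:R}. By the same lemma, we may replace $\cD$ by $\cU-\cR$ in (b) and (c).

The bounds in (b) hold for $\cR$ by \eqref{e:R}. To treat $\cU$, let $1/2\le a<b\le\infty$ and take independent uniform signs $\epsilon_s$. Symmetrization gives
\begin{align*}
\Big\|\sup_{a\le y\le b}|\cU(a)-\cU(y)|\Big\|_2
&\le2\Big\|\sup_{a\le y\le b}\Big|\sum_s\epsilon_s\one\{a<Y_s/z_s\le y\}\Big|\Big\|_2\\
&\le4\big(\E\cN_0(a)-\E\cN_0(b)\big)^{1/2}.
\end{align*}
The second step is Doob's $L^2$ inequality: given $(Y_s)$, the sum runs through a simple random walk with $\cN_0(a)-\cN_0(b)$ steps. Taking $(a,b)=(1/2,\infty)$, where $\cU(\infty)=0$, and then $(a,b)=(1-\e,1+\e)$, proves (b).

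For (c), exchange the sums in $\cR(1)$ to write $\cU(1)-\cR(1)=\sum_{r>s_0}\chi_r$, where
\[
\chi_r=\one\{r\le t\}\big(\one\{Y_r>z_r\}-pe^{-z_r}\big)-g_r(Y_r-p),\qquad
g_r=\frac p{2r-1}\sum_{s<r}h(z_s).
\]
The $\chi_r$ are independent and centered. We have $0\le g_r\le C\min\{1,n/r\}$, so $\E|\chi_r|^k\le C\min\{1,n/r\}^2$ for $k=2,3$. By convergence of Riemann sums, $g_{\lfloor nu\rfloor}\to g(u)$ for each $u>0$. Dominated convergence now gives
\[
\frac1n\sum_r\E\chi_r^2\longrightarrow\int_0^\infty\Var\big(\one\{Y>u^{c_p}\}-g(u)Y\big)\,du=p\,\Gamma(1+\tau)\,\sigma_p^2.
\]
Since $\sum_r\E|\chi_r|^3=O(n)$, Lyapunov's central limit theorem applies.
\end{proof}

\section{Communities for given weights}\label{s:given}

We now study $H(\w)$ for a deterministic profile. We first compute its expected clique number, in Proposition \ref{p:mean}. Then we measure how this mean responds to a change of profile, in Proposition \ref{p:stable}.

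\begin{definition}
For a profile $\w$ and $y\ge0$, put
\[
F(\w)=\E\,\omega(H(\w)),\qquad\nu_\w(y)=\#\{v:w_v>y\},\qquad\bar\nu(y)=N\max\{y,1/2\}^{-\tau},
\]
and $d(\w)=\sup_{y\ge0}|\nu_\w(y)-\bar\nu(y)|$. We call $\w$ \emph{regular} if $d(\w)\le N^{3/4}$.
\end{definition}

The following lemma will describe the missing edges between vertices of weight $1+O(1/L)$. We write $\ind(J)$ for the independence number of a graph $J$. The recursion in the proof, and the use of its second iterate, follow \cite{GNS}.

\begin{lemma}\label{l:sparse}
Fix $K\ge2$ and put $\delta=e^{-K^2}$. For each $t$, let $J$ be a random graph whose vertices have deterministic types $x_v\in[\delta,K]$, with
\[
M^{-1}\#\{v:x_v\le b\}\to\log(b/\delta)\qquad\text{for all }b\in[\delta,K].
\]
Suppose its edges are independent, with probabilities $(1+o(1))x_ux_v/M$ uniformly in $u,v$. Then $\E\ind(J)/M$ converges to a number $\Phi_K$ depending only on $K$, and
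\[
\lim_{K\to\infty}(\Phi_K-K^2)=\tfrac12-\gamma.
\]
\end{lemma}

\begin{proof}
For $b\in(\delta,K]$, the function $f_b(a)=\int_\delta^be^{-ax}\,dx$ is decreasing and maps $[0,b-\delta]$ into itself. Let $a(b)$ be its unique fixed point. We claim that every orbit of $f_b$ in this interval converges to $a(b)$.

Note first that $(b-\delta)^2<\log(b/\delta)$. For $b\le1$ this follows from $\log(b/\delta)>(b-\delta)/b$, and for $b>1$ from $\log(1/\delta)=K^2$. Differentiation then shows that $af_b(a)=e^{-\delta a}-e^{-ba}$ is strictly increasing on $[0,b-\delta]$. If $f_b(a)=a'$ and $f_b(a')=a$, then $af_b(a)=a'f_b(a')$, so $a=a'$. Thus the continuous increasing map $f_b\circ f_b$ has only one fixed point. Its orbits are monotone, which proves the claim.

For a vertex $v$ of a graph $G$, let $B(v,G)=\ind(G)-\ind(G-v)\in\{0,1\}$. If $u_1,\dots,u_m$ are the neighbors of $v$, then $B(v,G)=1$ exactly when deleting all of them from $G-v$ leaves its independence number unchanged. Therefore
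\begin{equation}\label{e:rec}
B(v,G)=\prod_{i=1}^m\Big(1-B\big(u_i,G-\{v,u_1,\dots,u_{i-1}\}\big)\Big).
\end{equation}
Suppose the ball of radius $k$ around $v$ induces a tree. Iterating \eqref{e:rec}, we can compute $B(v,G)$ from some values in $\{0,1\}$ at depth $k$, by the rule that a vertex has value $1$ if and only if none of its children does. Each application of the rule reverses order. So $B(v,G)$ lies between the two root values obtained from the constant boundary values $0$ and $1$.

List the vertices of $J$ as $v_1,v_2,\dots$ by increasing type, and let $J_j$ be the graph induced by the first $j$ of them. Then $\ind(J)=\sum_jB(v_j,J_j)$. Fix $b\in(\delta,K)$ and take $j=\lceil M\log(b/\delta)\rceil$, so that $x_{v_j}\to b$. Explore the ball of fixed radius $k$ around $v_j$ in $J_j$. Expected degrees are bounded and edge probabilities are $O(1/M)$, so the ball induces a tree with probability tending to one. By Poisson approximation at each explored vertex, this tree converges in law to the first $k$ generations of a branching process. The root has type $b$, and the types of the children of an individual of type $x$ form a Poisson process on $[\delta,b]$ of intensity $xx'\cdot dx'/x'=x\,dx'$.

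Apply the rule above to this branching process. Suppose that in some generation an individual of type $x'$ has value $1$ with probability $\pi(x')$, and let $a=\int_\delta^b\pi(x')\,dx'$. Then an individual of type $x$ in the preceding generation has value $1$ with probability $e^{-ax}$, and the integral of this function is $f_b(a)$. For the two constant boundary values, the root therefore has value $1$ with probability $\exp(-bf_b^{\circ(k-1)}(a_0))$, where $a_0=0$ or $a_0=b-\delta$. Letting $t\to\infty$ and then $k\to\infty$, the claim gives $\E B(v_j,J_j)\to e^{-ba(b)}$. By bounded convergence,
\[
\frac{\E\ind(J)}M\longrightarrow\Phi_K:=\int_\delta^Ke^{-ba(b)}\,\frac{db}b.
\]

To evaluate this integral, let $\Psi(a,b)=a^2/2+\int_\delta^be^{-ax}\,dx/x$. Its derivative in $a$ is $a-f_b(a)$, which vanishes at $a(b)$. Hence $\frac d{db}\Psi(a(b),b)=e^{-ba(b)}/b$. Also $\Psi(a(b),b)\to0$ as $b\downarrow\delta$. Writing $a=a(K)$, we get
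\[
\Phi_K=\frac{a^2}2+\int_{a\delta}^{aK}e^{-x}\,\frac{dx}x.
\]
As $K\to\infty$ we have $f_K(a')\to1/a'$ for each fixed $a'>0$, and so $a(K)\to1$ by monotonicity. Since $\int_z^\infty e^{-x}\,dx/x=-\log z-\gamma+o(1)$ as $z\to0$, we conclude that $\Phi_K=\frac12+K^2-\gamma+o(1)$.
\end{proof}

\begin{proposition}[The clique number for regular profiles]\label{p:mean}
Uniformly over regular profiles,
\[
F(\w)=N+\big(\tfrac12-\gamma+o(1)\big)M,
\]
and $|\omega(H(\w))-F(\w)|\le N^{2/3}$ w.o.p.
\end{proposition}

\begin{proof}
There are $O(N)$ vertices, and changing the edges at one vertex changes the clique number by at most one. The second claim thus follows from Azuma's inequality for the vertex exposure martingale.

For the first claim, consider any sequence of regular profiles and put $\theta_v=L(w_v-1)$. The probability that $u$ and $v$ are not adjacent is
\begin{equation}\label{e:window}
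M^{-1}\exp\big(-\theta_u-\theta_v-\theta_u\theta_v/L\big).
\end{equation}
Recall that $M=\tau N/L$. By regularity, every interval of length one contains at most $CM$ of the $\theta_v$, and for fixed $\theta\in\R$,
\begin{equation}\label{e:theta}
\#\{v:\theta_v>\theta\}=N-\theta M+o(M).
\end{equation}
Fix $K\ge2$. Call $v$ \emph{high} if $\theta_v>K^2$, \emph{low} if $\theta_v\le-\log K$, and \emph{central} otherwise.

Split the low vertices into classes $\{-k-1<\theta_v\le-k\}$, where $k=\log K,\log K+1,\dots$ and $k<L$. Within a class, \eqref{e:window} is at least $M^{-1}e^{2k-k^2/L}\ge e^k/M$. By Lemma \ref{l:first}, the expected clique number of the class is at most $CM(1+k)e^{-k}$. Summing over the classes, the expected clique number of the low vertices is at most $CM(\log K)/K$.

If $u$ is high and $v$ is not low, then $\theta_u\theta_v/L\ge-\theta_u/2$ for large $t$. So the expected number of missing edges among such pairs is at most
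\[
\frac1M\sum_{u\text{ high}}e^{-\theta_u/2}\sum_{v\text{ not low}}e^{-\theta_v}\le CMKe^{-K^2/2}.
\]

Let $J$ be the graph of missing edges on the central vertices. The clique number of $H(\w)$ is at most the sum of the number of high vertices, $\ind(J)$, and the clique number of the low vertices. Conversely, take all high vertices together with a largest independent set of $J$, and delete one endpoint of each missing edge. What remains is a clique. With \eqref{e:theta}, these two observations give
\[
\big|F(\w)-(N-K^2M)-\E\ind(J)\big|\le CM\frac{\log K}K+o(M).
\]
By \eqref{e:window} and \eqref{e:theta}, Lemma \ref{l:sparse} applies to $J$ with types $x_v=e^{-\theta_v}$. Divide by $M$, let $t\to\infty$, and then let $K\to\infty$.
\end{proof}

We turn to the effect of a single vertex. Write $\w-v$ for the profile with the entry $v$ removed, and let
\[
q_v=F(\w)-F(\w-v).
\]
This is the probability that $v$ belongs to every largest clique of $H(\w)$. We will use the following monotonicity property: for any integer $k\ge0$,
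\begin{equation}\label{e:mono}
\nu_\w\le\nu_{\w'}+k\text{ on }[0,\infty)\quad\Longrightarrow\quad F(\w)\le F(\w')+k.
\end{equation}
Indeed, deleting the $k$ largest entries of $\w$ lowers $F$ by at most $k$. The remaining entries can be matched to distinct entries of $\w'$ that are at least as large, and edge probabilities increase with the weights.

\begin{lemma}\label{l:influence}
Fix $\e\in(0,1/4]$. Uniformly over regular profiles and their vertices, $q_v=o(1)$ if $w_v\le1-\e$, and $q_v=1-o(1)$ if $w_v\ge1+\e$.
\end{lemma}

\begin{proof}
Write $H=H(\w)$, fix $\delta\in(0,\e/4)$, and let $\Lambda=\{u:w_u\le1-\delta\}$. Lemma \ref{l:first}, with $q=M^{-(1-\delta)^2}$, shows that $\omega(H[\Lambda])\le N^{1-\delta}$ both w.o.p.\ and in expectation.

Suppose that $w_v\le1-\e$. The vertices lying in every largest clique form a clique, so $\sum_{u\in\Lambda}q_u\le N^{1-\delta}$. There are at least $\e N/2$ vertices $u$ with $1-\e<w_u\le1-\delta$. For each of them, \eqref{e:mono} gives $F(\w-u)\le F(\w-v)$, that is, $q_v\le q_u$. Hence $q_v\le2N^{-\delta}/\e$.

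Now suppose that $w_v\ge1+\e$. Let $Q$ be a largest clique of $H-v$, chosen as a function of $H-v$. Then $1-q_v$ is at most the probability that $v$ has a non-neighbor in $Q$. The expected number of non-neighbors of $v$ outside $\Lambda$ is at most $CNM^{-(1-\delta)(1+\e)}=o(1)$. For $A\subseteq\Lambda$, let $\beta(A)$ be the probability that $v$ has a non-neighbor in $A$. The edges at $v$ are independent of $Q$, so
\begin{equation}\label{e:beta}
1-q_v\le\E\,\beta(Q\cap\Lambda)+o(1).
\end{equation}

We test $Q\cap\Lambda$ against the set $U=\{u\ne v:1-\delta<w_u\le1+\e\}$, which has at least $\e N/2$ elements. By Proposition \ref{p:mean}, w.o.p.\ $|Q|\ge N-o(N)$. Thus w.o.p.
\begin{equation}\label{e:Q}
|Q\cap\Lambda|\le N^{1-\delta}\qquad\text{and}\qquad|U\setminus Q|\le\nu_\w(1-\delta)-|Q\setminus\Lambda|\le3\delta N.
\end{equation}
Fix $A\subseteq\Lambda$ with $\beta(A)\ge12\delta/\e$. Since $w_u\le w_v$ for $u\in U$, each such $u$ has a non-neighbor in $A$ with probability at least $\beta(A)$, and these events are independent. The number of them that occur has mean at least $6\delta N$. By Chernoff's bound, it exceeds $3\delta N$ with probability at least $1-e^{-3\delta N/4}$. There are only $e^{o(N)}$ sets $A\subseteq\Lambda$ with $|A|\le N^{1-\delta}$. So w.o.p.\ every such set with $\beta(A)\ge12\delta/\e$ has more than $3\delta N$ vertices of $U$ with a non-neighbor in it.

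A vertex of $U$ with a non-neighbor in $Q\cap\Lambda$ is not in $Q$. Hence \eqref{e:Q} forces $\beta(Q\cap\Lambda)<12\delta/\e$ w.o.p. Now \eqref{e:beta} gives $1-q_v\le12\delta/\e+o(1)$, and $\delta$ can be taken arbitrarily small.
\end{proof}

\begin{proposition}[Stability of the clique number]\label{p:stable}\leavevmode
\begin{enumerate}
\item[(a)] Uniformly over regular profiles, $\Var\omega(H(\w))=o(N)$.
\item[(b)] Fix $\e\in(0,1/4]$. Let $d(\w),d(\w')\le N^{2/3}$, and put $\mu=\nu_\w-\nu_{\w'}$. Then, uniformly over such pairs,
\[
|F(\w)-F(\w')-\mu(1)|\le\sup_{|y-1|\le\e}|\mu(y)-\mu(1)|+o(1)\sup_{y\ge0}|\mu(y)|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Order the vertices of $H=H(\w)$, and let block $v$ consist of the edges from $v$ to earlier vertices. The Efron--Stein inequality \cite{BLM} states that $\Var\omega(H)\le\sum_v\E(\omega(H)-X_v)^2$ whenever $X_v$ is a function of the blocks other than $v$. Choosing the better of $X_v=\omega(H-v)$ and $X_v=\omega(H-v)+1$, we get from Lemma \ref{l:influence}
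\[
\Var\omega(H)\le\sum_v\min\{q_v,1-q_v\}\le C\e N+o(N)
\]
for every $\e\in(0,1/4]$. This proves (a).

For (b), let $\Delta_\e$ and $\Delta$ be the first and second suprema in the statement; both are integers. Form $\mathbf a$ by adding $2\Delta$ entries equal to $1+\e$ to $\w$. Form $\mathbf b$ by adding $2\Delta$ entries equal to $1-\e$ to $\w'$. Then
\[
\nu_{\mathbf a}-\nu_{\mathbf b}=\mu+2\Delta\one_{[1-\e,1+\e)}\le\mu(1)+\Delta_\e+2\Delta,
\]
and the right side is a non-negative integer. By \eqref{e:mono}, it also bounds $F(\mathbf a)-F(\mathbf b)$ from above. Now add the new entries one at a time. All intermediate profiles are regular, because $\Delta\le2N^{2/3}$. So Lemma \ref{l:influence} gives
\[
F(\mathbf a)=F(\w)+(2-o(1))\Delta,\qquad F(\mathbf b)=F(\w')+o(1)\Delta.
\]
Hence $F(\w)-F(\w')\le\mu(1)+\Delta_\e+o(1)\Delta$. Exchanging $\w$ and $\w'$ gives the matching lower bound.
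\end{proof}

\section{The largest community in $G_t$}\label{s:final}

It remains to apply Section \ref{s:given} to the random profiles $\w^\pm$. We work in the coupling of Proposition \ref{p:compare}. By definition, $\nu_{\w^\pm}(y)=\cN(\max\{1/2,y/(1\pm\eta)\})$. Since $\eta N=o(\sqrt N)$,
\begin{equation}\label{e:nu}
\nu_{\w^\pm}(y)-\bar\nu(y)=\cD\Big(\max\Big\{\frac12,\frac y{1\pm\eta}\Big\}\Big)+o(\sqrt N),
\end{equation}
where the error is deterministic and uniform in $y\ge0$. The event $\mathcal B=\{\sup_y|\cD(y)|\le N^{3/5}\}$ depends only on $(Y_r)$, and holds w.o.p.\ by Proposition \ref{p:count}(a). On it, $d(\w^\pm)\le N^{2/3}$.

\begin{proof}[Proof of Theorem \ref{t:order}]
On $\mathcal B$, apply Proposition \ref{p:mean} to $H^\pm$ conditionally on $(Y_r)$. Together with Proposition \ref{p:compare}, this shows that for each $\e>0$, w.o.p.,
\[
\big|\omega(G_t)-N-\big(\tfrac12-\gamma\big)M\big|\le\e M.
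\]
This statement concerns only the law of $G_t$, and its failure probabilities are summable in $t$. By the Borel--Cantelli lemma, almost surely,
\[
\omega(G_t)=\kappa t^\alpha L^{-\tau/2}\Big(1+\frac{\tau(\frac12-\gamma)+o(1)}L\Big)
=\kappa t^\alpha\big(L+2\gamma-1+o(1)\big)^{-\tau/2}.
\]
The same holds for the mean, because $\omega(G_t)\le t$. The definition of $L$ gives
\[
L=\alpha\log t-\Big(1+\frac\tau2\Big)\log(\alpha\log t)+\log(\tau\kappa)+o(1).
\]
As $\tau/2=1/(2-p)$, this is \eqref{e:main}. The first assertion follows, its limit being $\kappa\alpha^{-\tau/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Let $\w^*$ be the deterministic profile with entries $(N/k)^{c_p}$ for $1\le k\le2^\tau N$. It satisfies $d(\w^*)\le1$. Fix $\e\in(0,1/4]$. On $\mathcal B$, Proposition \ref{p:stable}(b) and \eqref{e:nu} give
\[
|F(\w^\pm)-F(\w^*)-\cD(1)|\le3\sup_{|y-1|\le2\e}|\cD(y)-\cD(1)|+o(1)\sup_y|\cD(y)|+o(\sqrt N).
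\]
By Proposition \ref{p:count}(b), the right side has $L^2$ norm at most $C\sqrt{\e N}+o(\sqrt N)$. Proposition \ref{p:stable}(a), applied conditionally on $(Y_r)$, gives
\[
\big\|\big(\omega(H^\pm)-F(\w^\pm)\big)\one_{\mathcal B}\big\|_2=o(\sqrt N).
\]
All the variables involved are $O(t)$, so the complement of an event that holds w.o.p.\ contributes $o(1)$ to their $L^2$ norms. Since $\e$ is arbitrary, $\|\omega(H^\pm)-F(\w^*)-\cD(1)\|_2=o(\sqrt N)$ for both signs. Proposition \ref{p:compare} then yields
\[
\big\|\omega(G_t)-F(\w^*)-\cD(1)\big\|_2=o(\sqrt N).
\]
By Proposition \ref{p:count}(c), we get $\E\,\omega(G_t)=F(\w^*)+o(\sqrt N)$ and $\Var\omega(G_t)\sim\sigma_p^2N$. For the same reason, $(\omega(G_t)-\E\,\omega(G_t))/\sqrt N$ converges in distribution to a centered normal variable of variance $\sigma_p^2$. Since $\E\,\omega(G_t)\sim N$ by Theorem \ref{t:order}, the proof is complete.
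\end{proof}

\end{document}
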